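\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\vo}{\mathbf{1}}

\begin{document}

\title{Hitting time on the hypercube for typical quantum coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum walk with the Grover coin crosses the $n$-dimensional hypercube exponentially faster than a random walk, an effect usually attributed to symmetry. We prove that fast crossing needs no symmetry of the coin or of the initial state. For any coin whose entries are uniformly small, and for most orderings of its rows, the walk reaches the opposite corner at step $n$ with probability $(1+o(1))/n^2$, from every initial coin state. With restarts, the hitting time is $(1+o(1))n^3$. This covers Haar-random coins and reordered Fourier and Hadamard coins. For Haar-random coins we also find the mean probability of the opposite corner exactly at all times. Without restarts, degeneracy is essential: on any graph, the hitting times between two vertices, summed over coin states and both directions, total at least half the dimension of the subspace the walk explores. Almost every coin on the hypercube therefore has a finite coin-averaged hitting time of at least $2^{n-2}$. Finally, the Fourier coin has infinite hitting time for every $n\ge4$.
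\end{abstract}

\maketitle

\section{Introduction}

One reason to study quantum walks is that interference can carry a particle to places a random walk would almost never find. The hypercube is the standard example. A random walk needs about $2^n$ steps to reach the corner opposite its starting point. Kempe \cite{Kempe} proved that the walk with the Grover coin, started in the uniform coin state, is there with high probability after about $\pi n/2$ steps. She also showed that if the corner is measured at every step, it is detected in linear time with probability $\Omega(1/(n\log^2n))$. Mulherkar \cite{Mulherkar} has recently obtained $\Omega(1/n)$ and extended both statements to cubelike graphs, for the same coin and state.

The mean detection time was studied in \cite{YKI} and by Krovi and Brun \cite{KB}. The latter derived a general expression for it and found numerically that it is polynomial for the Grover coin, but infinite for the discrete Fourier transform (DFT) coin at $n=4$. They proposed symmetry, and the degeneracy it produces, as the cause of both effects, and developed this view in \cite{KB2}. Prabhu and Brun \cite{PB} examined small hypercubes and found neither degeneracy nor infinite hitting times for an asymmetric coin. Quillen \cite{Quillen} showed that a Haar-random coin, drawn afresh at every step, gives an averaged walk that spreads like the classical one. Apart from trivial permutation coins, the proofs of fast crossing known to us all use the structure of the Grover coin.

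In this paper we ask what a typical \emph{fixed} coin does. Our main result is that the amplitudes of the $n!$ shortest paths add up to approximately
\begin{equation}\label{echo}
\frac{(-1)^{n-1}\det C}{n}\,I
\end{equation}
for a typical coin $C$. Since $|\det C|=1$, the particle arrives at the earliest possible step with probability close to $1/n^2$, and with its coin state nearly intact. The classical probability is $n!/n^n$. The exponential speed-up in the sense of \cite{Kempe} thus extends from one coin and one state to most coins and all states. The determinant is known to have a similar effect on the eigenphase density of $SU(n)$ \cite{Nishigaki}, but we have not found (\ref{echo}) in the literature.

For the mean hitting time without restarts, we prove that degeneracy is needed, as \cite{KB} suggested. Mean \emph{return} times are known to equal the dimension of the explored subspace, once summed over a basis of the target \cite{GVWW,BGVW}, and transition times between two pure states have been analyzed in \cite{Liu}. We give a lower bound for transitions between any two orthogonal subspaces.

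Section II sets up the walk. Section III recalls the definitions of hitting time and proves the general lower bound. Section IV treats coins with small entries, Haar-random coins and the DFT coin. Section V discusses what these results say about symmetry.

\section{The walk with a general coin}

The vertices are the strings $x\in\{0,1\}^n$, with $n\ge3$, and the coin states $|j\ra$, $0\le j<n$, label the directions. For $C\in U(n)$, one step is
\begin{equation}
U=S(I\otimes C),\qquad S|x,j\ra=|x\oplus e_j,j\ra .
\end{equation}
The walk starts at $\vz=0\cdots0$ with a unit coin state $\phi$, and its target is $\vo=1\cdots1$. The crossing and return amplitudes are the $n\times n$ matrices
\begin{equation}
A_t=\la\vo|U^t|\vz\ra,\qquad B_t=\la\vz|U^t|\vz\ra=\la\vo|U^t|\vo\ra .
\end{equation}
In the Fourier basis of the position space \cite{MR}, $U$ is the direct sum of the blocks $Z_kC$, where $k\in\{0,1\}^n$ and $Z_k=\mathrm{diag}((-1)^{k_j})$. Hence
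\begin{equation}\label{fourier}
\la x|U^t|\vz\ra=2^{-n}\sum_k(-1)^{k\cdot x}(Z_kC)^t .
\end{equation}
For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. Constants in $O(\cdot)$ are absolute unless a parameter is declared fixed.

\section{Hitting time}

\subsection{Classical hitting time}

The simple random walk has mean hitting time asymptotic to $2^n$, and early arrival is exponentially unlikely. To see the latter, group the directions into pairs and condition on which pair is used at each step. The first coordinates of the pairs that have been used are then independent fair bits. So the probability of being at $\vo$ at a given time is at most $2^{-\lfloor n/2\rfloor}$, and that of arriving by time $T$ is at most $T2^{-\lfloor n/2\rfloor}$. Restarting the classical walk cannot make it fast.

\subsection{Quantum hitting time}

Let $U$ be any unitary on a finite-dimensional space. Let $P$ project onto the target, and put $Q=I-P$. If $\{P,Q\}$ is measured after each step, a walk started in $\Psi$ is first detected at step $t$ with probability $p(t)=\|PU(QU)^{t-1}\Psi\|^2$. The hitting time of \cite{KB} is
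\begin{equation}\label{tau}
\tau=\sum_{t\ge0}\|(QU)^t\Psi\|^2 .
\end{equation}
It equals $\sum_t tp(t)$ when detection is certain, and is infinite otherwise.

Call a vector \emph{dark} if it is orthogonal to $U^t\operatorname{ran}P$ for all $t$. The dark vectors form a $U$-invariant subspace annihilated by $P$, so a state with a dark component has $\tau=\infty$. An eigenvector of $QU$ whose eigenvalue has modulus one is a dark eigenvector of $U$. Thus if the dark subspace is zero, every $\tau$ is finite.

\subsection{A lower bound for any graph}

Let $P$ and $P'$ be orthogonal projectors with $PP'=0$. Write $\tau(P'\to P)$ for the sum of (\ref{tau}) over an orthonormal basis of $\operatorname{ran}P'$.

\begin{theorem}\label{commute}
Let $N$ be the dimension of the smallest $U$-invariant subspace containing the ranges of $P$ and $P'$. Then
\begin{equation}
\tau(P'\to P)+\tau(P\to P')\ge N/2 .
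\end{equation}
\end{theorem}

\begin{proof}
Restrict to that subspace. If either range has a dark component for the other target, the left side is infinite. Otherwise each range generates the whole subspace, and neither target has a nonzero dark vector.

We move the detector continuously from $P$ to $P'$. For $0\le s\le1$ set
\[
W=P'-P,\qquad \Gamma=P+sW,\qquad \Gamma_\pm=I\pm\Gamma,\qquad M=\Gamma_-\Gamma_+^{-1}.
\]
The contraction $M$ preserves the norm only of vectors in $\ker\Gamma$. An eigenvector of $MU$ with eigenvalue of modulus one would therefore be an eigenvector of $U$ annihilated by $P$ or by $P'$. This is excluded, so
\[
X=\sum_{t\ge0}(MU)^{\dagger t}(MU)^t,\qquad Y=\Gamma_+^{-1}X\Gamma_+^{-1}
\]
are positive and smooth in $s$. The equation $X-U^\dagger MXMU=I$ becomes
\begin{equation}\label{stein}
\mathcal{L}(Y):=U\Gamma_+Y\Gamma_+U^\dagger-\Gamma_-Y\Gamma_-=I ,
\end{equation}
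and the superoperator $\mathcal L$ is invertible because $MU$ has spectral radius below one.

The trace of (\ref{stein}) gives $\tr\Gamma Y=N/4$, which at $s=0$ is the return-time identity of \cite{GVWW,BGVW}. At $s=0$ we also have $M=Q$ and $\Gamma_+^{-1}P'=P'$, so $\tr P'Y=\tau(P'\to P)$. The same holds at $s=1$ with the roles exchanged. The function $g(s)=\tr WY$ therefore satisfies
\[
g(0)=\tau(P'\to P)-N/4,\qquad g(1)=N/4-\tau(P\to P'),
\]
and it is enough to prove $dg/ds\le0$.

Let $\rho$ be the Hermitian solution of the adjoint equation
\[
\mathcal L^*(\rho)=\Gamma_+U^\dagger\rho U\Gamma_+-\Gamma_-\rho\Gamma_-=W ,
\]
and put $\alpha=\Gamma_+U^\dagger\rho U$ and $\beta=\Gamma_-\rho$. Differentiating (\ref{stein}) gives
\[
\frac{dg}{ds}=\tr\rho\,\mathcal L\Big(\frac{dY}{ds}\Big)
=-\tr Y\big[(\alpha+\beta)W+W(\alpha+\beta)^\dagger\big].
\]
Substitute $W=\Gamma_+\alpha^\dagger-\Gamma_-\beta^\dagger$ in the first term and $W=\alpha\Gamma_+-\beta\Gamma_-$ in the second. The bracket becomes
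\[
2(\alpha\alpha^\dagger-\beta\beta^\dagger)+2(\alpha+\beta)\Gamma(\alpha+\beta)^\dagger .
\]
Since $\alpha\alpha^\dagger-\beta\beta^\dagger=\mathcal L^*(\rho^2)$ and $\mathcal L(Y)=I$, we obtain
\[
\frac{dg}{ds}=-2\tr\rho^2-2\tr Y(\alpha+\beta)\Gamma(\alpha+\beta)^\dagger\le0 .\qedhere
\]
\end{proof}

A cyclic shift of $N$ states has left side equal to $N$, so the bound is optimal within a factor of two.

On the hypercube, take $P=|\vo\ra\la\vo|\otimes I$ and $P'=|\vz\ra\la\vz|\otimes I$. Translation by $\vo$ commutes with $U$ and exchanges them, so the two terms are equal. Let $\bar\tau$ be the hitting time averaged over a basis of initial coin states, and let the dark subspace have dimension $\theta n2^n$. Then, for every coin,
\begin{equation}\label{darkbound}
\bar\tau\ge(1-\theta)\,2^{n-2}.
\end{equation}
If $C$ commutes with a transitive group of permutations of the directions, as the Grover coin does, we may instead apply the theorem to the states invariant under that group. There $P$ and $P'$ have rank one. The hitting time from the uniform coin state is then at least a quarter of the number of distinct eigenvalues of $U$ present in the initial state.

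\subsection{Other definitions of hitting time}

Following \cite{Kempe}, a walk has a $(T,p)$ \emph{one-shot} hitting time if $\|A_T\phi\|^2\ge p$, and a $(T,p)$ \emph{concurrent} hitting time if $\sum_{t\le T}p(t)\ge p$. No amplitude reaches $\vo$ before step $n$, so the two notions agree at $T=n$, where $p(n)=\|A_n\phi\|^2$.

A measured walk can also be restarted after a fixed number of unsuccessful steps \cite{YB}. Restarting every $n$ steps gives the mean hitting time
\begin{equation}
\tau_{\rm res}=n/p(n).
\end{equation}

\section{Results on the hypercube}

\subsection{Results for coins with small entries}

For $\pi\in S_n$, let $C^\pi$ be the coin obtained by moving row $i$ of $C$ to position $\pi(i)$. The ordering is chosen once, and the same coin $C^\pi$ is used at every vertex and step. Put $\gamma(C)=(-1)^{n-1}\det C$, and let $\E_\pi$ be the uniform average over $S_n$.

\begin{theorem}\label{main}
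(a) For every $C\in U(n)$,
\begin{equation}\label{mean}
\E_\pi\big[\overline{\gamma(C^\pi)}\,A_n(C^\pi)\big]=I/n .
\end{equation}
In particular $\E_\pi\,p(n)\ge1/n^2$ for every $\phi$.

(b) There is an absolute constant $K$ such that, if all $|C_{ab}|\le\delta\le1/2$, then
\begin{equation}\label{conc}
\E_\pi\big\|nA_n(C^\pi)-\gamma(C^\pi)I\big\|^2\le K\delta^2 .
\end{equation}
\end{theorem}

The proof uses a bound of Berkowitz and Devlin \cite[Theorem 2(ii)]{BD}: if a complex $j\times j$ matrix $M$ has $\|M\|\le1$, and $h$ is the average over its rows of the largest modulus of an entry, then
\begin{equation}\label{BDbound}
|\per M|\le2\exp[-j(1-h)^2/10^5].
\end{equation}

\begin{proof}
\emph{Expansion of the path sum.} A shortest path uses each direction once, so
\[
(A_n)_{ab}=\sum C_{j_nj_{n-1}}\cdots C_{j_2j_1}C_{j_1b},
\]
summed over orderings $(j_1,\dots,j_n)$ of the directions with $j_n=a$. Let $C^{ab}$ be $C$ with column $a$ replaced by column $b$. The sum is that of $\prod_i(C^{ab})_{\sigma(i),i}$ over all $n$-cycles $\sigma$.

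We expand it in hook characters, as in Merris's treatment of Hamiltonian circuits \cite{Merris}. Let $V\subset\mathbb C^n$ consist of the vectors with coordinate sum zero. For $0\le j<n$ the spaces $\Lambda^jV$ are inequivalent irreducible representations of $S_n$, of dimension $\binom{n-1}{j}$ \cite{FH}. Call their characters $\eta_j$. Then $\sum_j(-1)^j\eta_j(\sigma)=\det(I-\sigma|_V)$, which is $n$ for an $n$-cycle and zero otherwise. An $n$-cycle has sign $(-1)^{n-1}$, so
\begin{equation}\label{hook}
n(A_n)_{ab}=(-1)^{n-1}\sum_{j=0}^{n-1}(-1)^jd_j(C^{ab}),\qquad
d_j(M)=\sum_{\sigma\in S_n}\sgn(\sigma)\,\eta_j(\sigma)\prod_iM_{\sigma(i),i}.
\end{equation}
Since $d_0$ is the determinant, the term $j=0$ is $\gamma(C)I$.

\emph{Averaging over row orders.} On $\Lambda^j\mathbb C^n$ define
\[
\Phi_j(M)=\sum_\sigma\sgn(\sigma)\,\Lambda^j(\sigma)\prod_iM_{\sigma(i),i}.
\]
Its trace on the invariant subspace $\Lambda^jV$ is $d_j(M)$, and $\Phi_j(M^\pi)=\sgn(\pi)\Lambda^j(\pi)\Phi_j(M)$. For $j\ge1$, Schur orthogonality gives $\E_\pi[\sgn(\pi)d_j(M^\pi)]=0$. This proves (\ref{mean}), and the rest of (a) follows by Jensen's inequality. Schur orthogonality also gives
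\begin{equation}\label{schur}
\E_\pi|d_j(M^\pi)|^2=\frac{\|\Phi_j(M)|_{\Lambda^jV}\|_F^2}{\binom{n-1}{j}}
\le(j+1)\frac{\|\Phi_j(M)\|_F^2}{\binom nj},
\end{equation}
where we used $n/(n-j)\le j+1$.

The rows and columns of $\Phi_j$ are labelled by $j$-element sets $R$ and $L$. Only permutations with $\sigma(L)=R$ contribute to an entry, and the sign from $\Lambda^j(\sigma)$ cancels the part of $\sgn\sigma$ that comes from $L$. Thus
\begin{equation}\label{perdet}
|\Phi_j(M)_{RL}|=|\per M_{R,L}|\;|\det M_{R^c,L^c}| .
\end{equation}
For unitary $C$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\sum_R|\det C_{R^c,L^c}|^2=1\quad\text{for each }L .
\end{equation}

Let $m_j$ be the largest modulus of the permanent of a $j\times j$ submatrix of $C$. Trivially $m_j\le(j\delta)^j$. Submatrices of $C$ are contractions, so (\ref{BDbound}) gives $m_j\le2e^{-cj}$ with $c=10^{-5}/4$. Using the first bound when $j\delta\le1/2$ and the second otherwise,
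\begin{equation}\label{mj}
m_j\le4j\delta e^{-cj}\qquad(j\ge1).
\end{equation}

\emph{Diagonal entries.} Since $C^{aa}=C$, the diagonal part of the $j$th term in (\ref{hook}) is $\pm d_j(C)I$. Equations (\ref{schur})--(\ref{CB}) give
\begin{equation}\label{diag}
\E_\pi|d_j(C^\pi)|^2\le(j+1)m_j^2 .
\end{equation}

\emph{Off-diagonal entries, $j=1$.} The character $\eta_1$ is the number of fixed points minus one. Hence $d_1(M)=\sum_iM_{ii}\det M_{\{i\}^c,\{i\}^c}-\det M$. For $M=C^{ab}$ with $a\ne b$, only $i=a$ and $i=b$ contribute. Cramer's rule and $C^{-1}=C^\dagger$ give
\[
d_1(C^{ab})=\det C\,\big(\overline{C_{aa}}\,C_{ab}-\overline{C_{ba}}\,C_{bb}\big).
\]
The off-diagonal part of the matrix $(d_1(C^{ab}))$ is therefore $\det C\,(\Delta^\dagger C-C^\dagger\Delta)$, where $\Delta$ is the diagonal part of $C$. Its norm is at most $2\delta$, and the same holds for each $C^\pi$.

\emph{Off-diagonal entries, $j\ge2$.} We sum the square of (\ref{perdet}), with $M=C^{ab}$, over $R$, $L$ and $a\ne b$. Suppose first that $a\in L$. The determinant is then a minor of $C$ which does not depend on $b$. Expanding the permanent along column $a$, and using the orthonormality of the rows of $C$,
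\[
\sum_b\Big|\sum_{i\in R}C_{ib}\per C_{R\setminus i,L\setminus a}\Big|^2
=\sum_{i\in R}|\per C_{R\setminus i,L\setminus a}|^2\le jm_{j-1}^2 .
\]
By (\ref{CB}), these terms total at most $j^2m_{j-1}^2\binom nj$.

If $a,b\notin L$, the determinant has two equal columns and vanishes. If $a\notin L$ and $b\in L$, exchanging the equal columns $a$ and $b$ maps the term injectively to an equal term of the first kind. So the full sum is at most $2j^2m_{j-1}^2\binom nj$, and (\ref{schur}) gives
\begin{equation}\label{off}
\E_\pi\sum_{a\ne b}\big|d_j\big((C^\pi)^{ab}\big)\big|^2\le2j^2(j+1)m_{j-1}^2 .
\end{equation}

\emph{Summation.} By Minkowski's inequality and $\|\cdot\|\le\|\cdot\|_F$, the square root of the left side of (\ref{conc}) is at most
\[
2\delta+\sum_{j=1}^{n-1}\sqrt{j+1}\,m_j+\sum_{j=2}^{n-1}j\sqrt{2j+2}\,m_{j-1}.
\]
By (\ref{mj}), this is at most an absolute constant times $\delta$.
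\end{proof}

Let $0<\epsilon<1$. By Markov's inequality, all but a fraction $K\delta^2/\epsilon^2$ of the row orders satisfy $\|nA_n-\gamma I\|\le\epsilon$. For each of these coins,
\begin{equation}\label{speed}
\frac{(1-\epsilon)^2}{n^2}\le p(n)\le\frac{(1+\epsilon)^2}{n^2},\qquad
\frac{n^3}{(1+\epsilon)^2}\le\tau_{\rm res}\le\frac{n^3}{(1-\epsilon)^2}
\end{equation}
hold for all initial coin states simultaneously.

The DFT and Hadamard coins have $\delta=n^{-1/2}$, so their exceptional fraction is $O(1/(n\epsilon^2))$. If such a coin is measured after every step, the walk becomes the simple random walk, whatever the row order. The speed-up is thus due entirely to interference.

The order $\delta^2$ in (\ref{conc}) is optimal. Let $C$ be a direct sum of at least two DFT matrices of size $\delta^{-2}$. The entries of $\Phi_1(C)$ are $\det C\,|C_{ab}|^2$, so (\ref{schur}) gives $\E_\pi|d_1(C^\pi)|^2=(n\delta^2-1)/(n-1)\ge\delta^2/2$. The terms with other $j$ are orthogonal to this one as functions of $\pi$, and cannot cancel it.

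\subsection{Results for a Haar-random coin}

Now draw $C$ once from the Haar measure on $U(n)$. This law is invariant under row permutations, and $\Pr(|C_{ab}|^2>y)=(1-y)^{n-1}$. We may therefore take $\delta^2=3\ln n/(n-1)$ outside an event of probability at most $1/n$. It follows that (\ref{speed}) holds for all $\phi$ with probability $1-O(\log n/(n\epsilon^2))$. For this ensemble we can also describe later times.

\begin{theorem}\label{haar}
Let $C$ be Haar distributed and let $\phi$ be any fixed unit vector.

(a) For $t=n+2m$ with $m\ge0$,
\begin{equation}\label{exact}
q_t:=\E\|A_t\phi\|^2=\frac1{n-2}\binom{n+m-1}{m}
\left[\binom{t-1}{n-2}^{-1}-\binom{t+n-2}{n-2}^{-1}\right].
\end{equation}
At all other times $A_t=0$.

(b) For every $T\ge n$, the measured walk satisfies
\begin{equation}\label{plateau}
\E\sum_{t\le T}p(t)=\frac1{n^2}+O\Big(\frac1{n^3}+\frac T{2^n}\Big).
\end{equation}

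(c) With probability one, every initial state has finite hitting time, and $\bar\tau\ge2^{n-2}$.
\end{theorem}

\begin{proof}
(a) Conjugating $C$ by a permutation matrix or a diagonal unitary conjugates $A_t$ and $B_t$ by the same matrix. Hence $\E A_t^\dagger A_t$ and $\E B_t^\dagger B_t$ are multiples of $I$, and it suffices to compute Frobenius norms.

Let $\varrho_r$, for $0\le r<\min(t,n)$, be the irreducible representation of $U(n)$ with highest weight $(t-r,1^r)$. We use the following standard facts \cite{FH}. First, $\tr C^t=\sum_r(-1)^r\tr\varrho_r(C)$. Second,
\begin{equation}\label{pieri}
\mathrm{Sym}^{t-r}\mathbb C^n\otimes\Lambda^r\mathbb C^n=\varrho_r\oplus\varrho_{r-1},\qquad\varrho_{-1}=0 .
\end{equation}
Third, the dimension and the quadratic Casimir eigenvalue of $\varrho_r$ are
\[
N_r=\frac{(n-r)(t-r)}{nt}\binom nr\binom{n+t-r-1}{n-1},\qquad c_r=t(n+t-1-2r).
\]
The latter means that $\sum_Hd\varrho_r(H)^2=c_rI$, where $H$ runs over an orthonormal basis of the Hermitian matrices.

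The operator $\Pi_r=2^{-n}\sum_k(-1)^{k\cdot\vo}\varrho_r(Z_k)$ projects onto the weights whose entries are all odd. Let $\nu_r$ be its rank. By (\ref{fourier}), $\tr A_t=\sum_r(-1)^r\tr\Pi_r\varrho_r(C)$. Replace $C$ by $Ce^{isH}$ and differentiate at $s=0$:
\[
t\tr A_tH=\sum_r(-1)^r\tr\big[\varrho_r(C)\,d\varrho_r(H)\,\Pi_r\big].
\]
Taking the mean square by Schur orthogonality and summing over $H$ gives $t^2\,\E\|A_t\|_F^2=\sum_rc_r\nu_r/N_r$. Therefore
\begin{equation}\label{mixture}
\E\|A_t\phi\|^2=\sum_r\frac{n+t-1-2r}{nt}\,\frac{\nu_r}{N_r}.
\end{equation}
The coefficients of $\nu_r/N_r$ are positive and sum to one. The same formula holds for $B_t$, with $\nu_r$ counting the weights whose entries are all even.

Let $t=n+2m$ and $\mu=\binom{n+m-1}{m}$. In (\ref{pieri}), each basis vector of $\Lambda^r\mathbb C^n$ can be completed to an all-odd weight in $\mu$ ways. So $\nu_r+\nu_{r-1}=\binom nr\mu$, which gives $\nu_r=\binom{n-1}r\mu$ and
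\begin{equation}\label{ratio}
\frac{\nu_r}{N_r}=\mu\,(n-1)!\,t\,\frac{(t-1-r)!}{(n+t-1-r)!}.
\end{equation}
With $u=t-1-r$, Eq.~(\ref{mixture}) reads
\[
q_t=\frac{\mu\,(n-1)!}{n}\sum_{u=t-n}^{t-1}\left[\frac{2\,u!}{(u+n-1)!}-\frac{(t+n-1)\,u!}{(u+n)!}\right].
\]
Both parts telescope, because
\[
\frac{u!}{(u+l)!}=\frac1{l-1}\left[\frac{u!}{(u+l-1)!}-\frac{(u+1)!}{(u+l)!}\right].
\]
The result is $q_t=\mu\,(n-3)!\,[(t-n+1)!/(t-1)!-t!/(t+n-2)!]$, which is (\ref{exact}).

(b) We first bound the unmeasured walk. Put
\[
b_m=\prod_{i=1}^{n-1}\frac{m+i}{2m+i}=\prod_{i=1}^m\frac{m+i}{n-1+m+i}.
\]
The first product shows that $b_m$ decreases with $m$, and that $b_m\le2^{1-n}e^{n^2/(4m)}\le3\cdot2^{-n}$ for $m\ge n^2$. The second shows that $b_m=O(n^{-m})$ for fixed $m$.

The ratio (\ref{ratio}) is largest at $r=n-1$, where it equals $b_m$. So $q_{n+2m}\le b_m$. Equation (\ref{exact}) also gives $q_{n+2m}\le(2m+1)b_m/[(n-1)(n-2)]$.

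Returns occur only at even times $t=2m$. There (\ref{pieri}) gives $\nu_r=0$ for $r>m$, and $\nu_r\le\binom nr\binom{n+m-r-1}{n-1}$ otherwise. Hence $\nu_r/N_r\le2(r+1)b_m$, and $\E\|B_{2m}\phi\|^2\le2\min(m+1,n)\,b_m$.

Summing separately over $1\le m\le4$, $5\le m\le n^2$ and $m>n^2$ yields
\begin{equation}\label{tails}
\sum_{n<t\le T}\E\|A_t\phi\|^2=O(n^{-3}+T2^{-n}),\qquad
\sum_{1\le t\le T}\E\|B_t\phi\|^2=O(n^{-1}+nT2^{-n}).
\end{equation}

To include the measurements we use renewal equations, as in \cite{GVWW,BGVW}. Let $F_t=\la\vo|U(QU)^{t-1}|\vz\ra$ and $G_t=\la\vo|U(QU)^{t-1}|\vo\ra$. Write $A=\sum_{t\ge1}A_tz^t$, and likewise $B$, $F$ and $G$. Splitting each path at its last intermediate visit to $\vo$ gives
\[
F=(I-G)A,\qquad G=(I-G)B .
\]

For a vector series $v$, let $\|v\|_T^2=\sum_{t\le T}\|v_t\|^2$. Then $\|Gv\|_T\le\|v\|_T$. Indeed, the vectors $\xi_t=QU\xi_{t-1}+|\vo\ra\otimes v_t$, with $\xi_{-1}=0$, satisfy
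\[
\|\xi_t\|^2-\|\xi_{t-1}\|^2=\|v_t\|^2-\|(Gv)_t\|^2,
\]
and we sum this over $t\le T$. In particular $\|G\phi\|_T\le2\|B\phi\|_T$.

Write $A_n\phi=\gamma\phi/n+w$. By (\ref{mean}) and (\ref{exact}), $\E\|w\|^2=q_n-n^{-2}=O(n^{-3})$. Since $F-z^nA_n=(I-G)(A-z^nA_n)-z^nGA_n$, we have
\[
\Big(\sum_{n<t\le T}p(t)\Big)^{1/2}\le2\|(A-z^nA_n)\phi\|_T+\frac2n\|B\phi\|_T+\|w\| .
\]
Square, average and apply (\ref{tails}). Adding $\E\,p(n)=q_n$ gives (\ref{plateau}).

(c) We show that $U$ almost surely has simple spectrum. A nonzero polynomial in the entries of a complex matrix vanishes only on a Haar-null subset of $U(n)$. The discriminant of the characteristic polynomial of $Z_kC$ is such a polynomial.

So is the resultant of the characteristic polynomials of $Z_kC$ and $Z_{k'}C$ for $k\ne k'$. To see this, let $Z=Z_{k'}Z_k$, and divide the coordinates into blocks, each containing exactly one entry $-1$ of $Z$. Choose the (nonunitary) matrix $C$ so that $Z_kC$ acts on the $l$th block as $l$ times a cyclic shift. If that block has size $s$, its eigenvalues satisfy $\lambda^s=l^s$ for $Z_kC$ and $\lambda^s=-l^s$ for $Z_{k'}C$. Different blocks give different moduli, so the two spectra are disjoint.

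Almost surely, then, each eigenvector of $U$ lies in a single Fourier block. It has weight $2^{-n}$ at every vertex and is not dark. All hitting times are finite, and (\ref{darkbound}) applies with $\theta=0$.
\end{proof}

Since $q_n=(1+O(1/n))/n^2$, the bound in Theorem \ref{main}(a) is asymptotically optimal. Part (b) shows that for polynomial $T$, all but a fraction $O(1/n)$ of the mean detection probability comes from step $n$. It also controls individual initial states: $\tau\le T/2$ forces $\sum_{t\le T}p(t)\ge1/2$, so $\Pr(\tau\le\epsilon2^n)=O(\epsilon+n^{-2})$ for each fixed $\phi$.

\subsection{Results for the DFT coin}

The infinite hitting time found numerically in \cite{KB} for $n=4$, and for other small cubes in \cite{PB}, persists in all higher dimensions.

\begin{theorem}
For every $n\ge4$, the walk with coin $D_{jk}=e^{2\pi ijk/n}/\sqrt n$ and the uniform initial coin state has $\tau=\infty$.
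\end{theorem}

\begin{proof}
Let $\zeta=1/(\sqrt n+2\cos(2\pi/n))\le1/2$, and put
\[
\psi=(I+D)\big(|0\ra-\zeta|1\ra-\zeta|n-1\ra\big).
\]
Since $D^2|j\ra=|{-j}\bmod n\ra$, we have $D\psi=\psi$. Direct evaluation gives $\psi_1=0$ and $\psi_0=1+(1-2\zeta)/\sqrt n\ge1$.

The vector $\sum_{x:\,x_1=0}|x\ra\otimes\psi$ is fixed by the coin. It is also fixed by the shift, because it has no amplitude in direction $1$. It vanishes at $\vo$, so it is dark. Its overlap with the initial state is $n^{-1/2}\sum_j\psi_j=(D\psi)_0=\psi_0\ne0$.
\end{proof}

\section{Conclusions}

The role of symmetry depends on which hitting time is meant. Crossing the hypercube in linear time with inverse polynomial probability needs no symmetry of the coin or of the initial state. A typical coin does so through its determinant, and with restarts it reaches the target in about $n^3$ steps. A small mean hitting time without restarts is exceptional. By Theorem \ref{commute}, fast hitting in both directions confines the walk to a small invariant subspace, so that almost the whole state space is dark. This gives a precise form to the link between speed-ups and infinite hitting times proposed in \cite{KB}.

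These results have limits. The comparison is with the random walk, since a classical algorithm that reads the direction labels crosses the cube in $n$ steps. A typical coin is polynomially slower than the Grover coin. The constant $K$ obtained from (\ref{BDbound}) is very large, so Theorem \ref{main}(b) is an asymptotic statement, whereas (\ref{mean}) and (\ref{exact}) are exact in every dimension. Finally, Theorem \ref{main} covers most row orders of the DFT matrix without deciding any particular one. Whether the standard order also satisfies (\ref{speed}) remains open.

\end{document}
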